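# Harmonic Weak Siegel Maaß Forms with Prescribed Poles

Claude

*Autonomous unpublished manuscript*

Optimal Preimages of Non-Holomorphic Saito-Kurokawa Lifts

**Abstract:** Westerholt-Raum showed that non-holomorphic Saito-Kurokawa lifts have modular preimages under the lowering operator if one admits poles of sufficiently high order. We determine exactly which invariant divisors suffice for lifts of all types. In weight $\det^{-k/2}\mathrm{sym}^k$, the divisor of a Siegel modular form of weight $w$ suffices if and only if $w>k/2+1$, or $w=k/2+1$ and the form lies in the Maaß Spezialschar. In particular, the optimal pole order along the diagonal is $\lceil (k+4)/10\rceil$, with the single exception $k=18$.

■ **Siegel mock modular forms**
■ **Periods over Humbert surfaces**
■ **Maaß Spezialschar**

MSC Primary 11F37
MSC Secondary 11F27, 11F46, 11F70

$\mathbf{B}$RUINIER and Funke [BF04] proved that every elliptic cusp form is the shadow of a harmonic weak Maaß form, and their duality theorem tells us which poles such a preimage needs. Westerholt-Raum [WR15] carried the existence statement over to genus 2. There the shadows are non-holomorphic Saito-Kurokawa lifts of weight $\det^{-k/2}\mathrm{sym}^k$ and type $\rho$, where $\rho$ is a representation of $\Gamma^{(2)}=\mathrm{Sp}_2(\mathbb Z)$ with finite image. His preimages under the lowering operator $\mathrm L$ have poles bounded by the divisor of a power $\chi_{10}^n$ of Igusa's cusp form. The exponent comes from an asymptotic vanishing statement, so it is not specified and may depend on both $k$ and $\rho$. More recently, Kiefer [Kie25] constructed polar harmonic Maaß forms for orthogonal groups, but these have a different kind of shadow. We know of no previous bound for $n$.

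In this paper we determine which poles are needed. Let $\chi$ be a nonconstant holomorphic Siegel modular form of weight $\det^w$ for $\Gamma^{(2)}$, possibly with the nontrivial character. Write ${}^{\mathrm{SK}}\mathrm S^{(2)}$ for the space of cuspidal non-holomorphic Saito-Kurokawa lifts. Let ${}^{\mathrm{SK}}\mathbb S^{(2)}_\chi$ be the space of harmonic weak Siegel Maaß forms $f$ for which $\chi f$ is smooth, and ${}^!\mathrm M^{(2)}_\chi$ the finite dimensional space of meromorphic modular forms $f$ for which $\chi f$ is holomorphic.

**Theorem I.** *Let $k$ be positive and even. The sequence*

$$0\to{}^!\mathrm M^{(2)}_\chi\big(\mathrm{det}^{2-k/2}\mathrm{sym}^{k-2}\otimes\rho\big)\to{}^{\mathrm{SK}}\mathbb S^{(2)}_\chi\big(\mathrm{det}^{2-k/2}\mathrm{sym}^{k-2}\otimes\rho\big)\xrightarrow{\mathrm L}{}^{\mathrm{SK}}\mathrm S^{(2)}\big(\mathrm{det}^{-k/2}\mathrm{sym}^{k}\otimes\rho\big)\to0$$

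*is exact for every type $\rho$ if and only if one of the following holds:*

*(i) $w>k/2+1$.*

*(ii) $w=k/2+1$, the character of $\chi$ is trivial, and $\chi$ lies in the Maaß Spezialschar.*

*Remark.* The Spezialschar is spanned by the Siegel Eisenstein series and the holomorphic Saito-Kurokawa lifts. It is well known that every nonzero effective $\Gamma^{(2)}$-invariant divisor is the divisor of some $\chi$, so the theorem covers all such divisors. Optimality refers to all types simultaneously. For one fixed type a smaller divisor may be enough.

*Remark.* If $\chi$ is a cusp form, the theorem remains true, with the same proof, when non-cuspidal lifts are admitted. This matters in level 1, where the lift of an eigenform is cuspidal only if its central $L$-value vanishes [PS83a; Sch05].

The square root $\chi_5$ of $\chi_{10}$ has nontrivial character. It vanishes simply along the translates of the diagonal $\mathbb H\times\mathbb H\subset\mathbb H^{(2)}$ and nowhere else.

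**Corollary II.** *Let $n(k)$ be the least positive integer such that every non-holomorphic Saito-Kurokawa lift of weight $\det^{-k/2}\mathrm{sym}^k$, of any type, has a preimage whose only singularities are poles of order at most $n(k)$ along the translates of the diagonal. Then*

$$n(k)=\Big\lceil\frac{k+4}{10}\Big\rceil\quad\text{for }k\ne18,\qquad n(18)=2 .$$

In the critical weight there is an exact criterion for each individual lift.

**Theorem III.** *Let $\chi$ be holomorphic of weight $k/2+1$, and let $g$ be a non-holomorphic Saito-Kurokawa lift of weight $\det^{-k/2}\mathrm{sym}^k$. Both may have any level, and we assume that one of them is cuspidal. Then $\chi g$ has a smooth modular preimage under $\mathrm L$ if and only if it is orthogonal to all holomorphic cusp forms of weight $\det\mathrm{sym}^k$.*

Let us describe the proofs. Sufficiency of (i) follows from a Bochner formula and the $L^2$-method [AV65]. This part is an instance of familiar vanishing theorems; compare [LS13]. Theorem III also uses Harris's description of coherent cohomology [Har90] and an analytic version of Lan's higher Koecher principle [Lan16].

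The main task is to decide when the obstruction in Theorem III vanishes. Following Kudla, Millson, and Funke [KM90; FM06], we express it through periods over Humbert surfaces. To produce nonzero periods, we start from the Rankin-Selberg integral of Andrianov and Kalinin [AK79], which pairs $\chi$ with a theta series of weight 1 for an imaginary quadratic field $E$. We show that Humbert periods detect this integral. On the Humbert surface of a real quadratic field $F$, we can then exchange $E$ for the third quadratic subfield of $EF$. This turns the theta series of weight 1 into one of weight $\det\mathrm{sym}^k$. We make the latter cuspidal by means of the sign character of $\mathrm O_2$, as in [HPS79]. The outcome is that $\chi$ must be special, in a sense close to that of Piatetski-Shapiro [PS83b].

Section 1 fixes notation, and Section 2 identifies the obstruction. Humbert periods are studied in Section 3 and applied in Section 4. Section 5 treats the Spezialschar and finishes the proof of Theorem I.

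# 1 Preliminaries

**§1.1 Weights, levels, and types.** Put $m=k/2$ and $G=\mathrm{Sp}_2$. We write $\tau\in\mathbb H^{(2)}$, $y=\mathrm{Im}\,\tau$, and $e(\,\cdot\,)=\exp(2\pi i\,\mathrm{trace}(\,\cdot\,))$. The symbol $\doteq$ denotes equality up to a nonzero constant. We abbreviate $\det^b\mathrm{sym}^{a-b}$ by $(a,b)$ and realize it on binary forms in $X=(X_1,X_2)$.

The operators $\mathrm L$, $\mathrm R$ and their components are those of [WR15, §1.4]. Thus $\pi_{\mathrm L,+}\mathrm L$, $\pi_{\mathrm L,0}\mathrm L$, $\pi_{\mathrm L,-}\mathrm L$ subtract $(0,2)$, $(1,1)$, $(2,0)$ from the weight, and $\pi_{\mathrm R,+}\mathrm R$, $\pi_{\mathrm R,-}\mathrm R$ add $(2,0)$, $(0,2)$.

A *form* is a smooth function on $\mathbb H^{(2)}$ that is modular for some $\Gamma=\Gamma(N)$ with $N\ge3$. We put $Y=\Gamma\backslash\mathbb H^{(2)}$, and we normalize Petersson products so that they do not depend on $N$. Moderate growth and rapid decrease are always required of all invariant derivatives.

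By strong approximation, $G(\mathbb A_f)$ acts on forms. Let $\mathcal N$ be the unipotent radical of the Siegel parabolic, and embed $\mathrm{SL}_2$ into its Levi factor. For holomorphic $f=\sum c(f;T)e(T\tau)$ of scalar weight and $x\in\mathrm{SL}_2(\mathbb Q)$, we have $c(xf;T)=c(f;T[x])$, where $T[x]={}^txTx$.

We call a holomorphic form $\chi$ of scalar weight $w$ and any level a *denominator* if, for every cuspidal Saito-Kurokawa lift $g$ of weight $(m,-m)$ and any level, there is a form $f$ of weight $(m+w,2-m+w)$ with $\mathrm Lf=\chi g$. Denominators of a given weight form a $G(\mathbb A_f)$-module, and holomorphic multiples of denominators are denominators.

The sequence in Theorem I is exact for all $\rho$ if and only if $\chi$ is a denominator. Indeed, types have congruence kernels, and one passes between levels and types by induction and by taking components. Averaging the preimage $f/\chi$ over $\Gamma^{(2)}$ does not enlarge its poles. Its singularities are meromorphic, because $g$ locally has smooth preimages by Lemma 1.1 below and the Dolbeault lemma.

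**§1.2 The orthogonal model.** Let $\Lambda=\mathbb Z^5$ be the lattice of singular relations, with Humbert's discriminant form $Q=b^2-4ac-4de$ of signature $(3,2)$. Then $G$ is the spin group of $V=\Lambda\otimes\mathbb Q$. Each $\tau$ gives a decomposition $V_{\mathbb R}=V_\tau^+\oplus V_\tau^-$ into definite subspaces. We write $v=v^++v^-$ and $|v^\pm|^2=\pm Q(v^\pm)$.

A form $\Psi$ of weight $(m,-m)$ amounts to an invariant family of harmonic polynomials on $V^+_\tau$, homogeneous of degree $m$. We write $\Psi(\tau;v)$ for the value at $v^+$.

If $Q(v)>0$, the set $\mathbb H_v=\{v^-=0\}$ is a copy of $\mathbb H\times\mathbb H$. If $Q(v)<0$, the set $\mathbb H_v=\{v^+=0\}$ is a hyperbolic 3-space. For $Q(v)>0$ and bounded $\Psi$ we define the *Humbert period*

$$P_v(\Psi)=\int_{\Gamma_v\backslash\mathbb H_v}\Psi(\tau;v)\,d\mu_v .$$

For a form $\theta$ of weight $(2m+1,1)$, let $\theta^v$ be the component of weight $(m+1,m+1)$ of its restriction to $\mathbb H_v$. Up to scalars, evaluation at $v$ is the only functional on $(m,-m)$ that is invariant under the compact torus fixing $v$. Hence, for rapidly decreasing $\theta$ and holomorphic $\chi$ of weight $m+1$,

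$$P_v\big(\det(y)^{m+1}\,\overline\chi\,\theta\big)\doteq\langle\theta^v,\chi|_{\mathbb H_v}\rangle. \tag{1.1}$$

We use three classical facts.

(a) Stabilizers of nonzero vectors satisfy strong approximation. So two nonzero vectors of $V$ are equivalent under $\Gamma$ as soon as they are equivalent under its closure in $G(\mathbb A_f)$. In particular, finitely many $\Gamma$-orbits can be separated by congruence conditions. There are finitely many orbits of primitive isotropic vectors, and for them conditions at the primes dividing $N$ suffice.

(b) The sum of $\mathrm{vol}(\Gamma_v\backslash\mathbb H_v)\,|Q(v)|^{-s}$ over the $\Gamma$-orbits of anisotropic vectors in a lattice converges for $s>5/2$ [Sie39].

(c) Let $v$ be primitive, with $Q(v)$ positive and not a square. Then $v$ is $\Gamma^{(2)}$-equivalent to a *standard* vector [Gee88, Chapter IX]. This means that $\mathbb H_v$ consists of the points $A\,\mathrm{diag}(\tau_1,\tau_2)\,{}^tA$, where $A=(\omega_i^{(j)})$ for a basis $\omega_1,\omega_2$ of the quadratic order of discriminant $Q(v)$. In this case $\theta^v$ is the coefficient of $(X_1'X_2')^m$ after the substitution $X=AX'$.

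**§1.3 The non-holomorphic Saito-Kurokawa lift.** We work with the description of the lift as a theta lift [PS83a; Miy04; WR15, §1.5]. For a Schwartz function $\varphi$ on $V(\mathbb A_f)$ and $z\in\mathbb H$, put

$$\Theta_\varphi(z,\tau)=\mathrm{Im}(z)\sum_{v\in V}\varphi(v)\,[v^+]^m\,e\big(Q(v^+)z+Q(v^-)\overline z\big),$$

where $[v^+]^m$ is the harmonic polynomial that represents evaluation at $v^+$. This kernel has weight $m+\frac12$ in $z$. A *lift* is a finite sum of Petersson products $\langle h,\Theta_\varphi(\,\cdot\,,\tau)\rangle$, where $h$ is a holomorphic cusp form of weight $m+\frac12$ and any level.

Lifts have moderate growth and form a $G(\mathbb A_f)$-module. Their Fourier coefficients of definite index vanish [PS83a; Miy04]. Their constant terms along the Klingen parabolic are theta lifts of $h$ to $\mathrm O_1$ [Ral84], and therefore vanish if $m\ge2$.

**Lemma 1.1.** *Every lift $g$ satisfies $\pi_{\mathrm L,0}\mathrm Lg=\pi_{\mathrm L,-}\mathrm Lg=0$. Further, $\overline{\partial_{\overline z}\Theta_\varphi}$ is the image under $\pi_{\mathrm L,+}\mathrm L$ of a form of weight $(m,2-m)$ and moderate growth.*

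*Proof.* Choose coordinates $(\xi,\zeta)\in\mathbb R^3\oplus\mathbb C$ with $Q=|\xi|^2-|\zeta|^2$, such that the raising operators act by $D_j=2\xi_j\partial_\zeta+\overline\zeta\partial_{\xi_j}$. Put $t=4\pi\,\mathrm{Im}\,z$. Up to the $G$-invariant factor $e(Q(v)z)$, the kernel has components $t\,p(\xi)e^{-t|\zeta|^2}$ with $p$ harmonic of degree $m$. We have

$$D_j\big(t\,p\,e^{-t|\zeta|^2}\big)=-2t^2\,\overline\zeta\,(\xi_jp)_{\mathrm{harm}}\,e^{-t|\zeta|^2}+t\Big(1-\frac{2t|\xi|^2}{2m+1}\Big)\overline\zeta\,(\partial_{\xi_j}p)\,e^{-t|\zeta|^2}.$$

The first term belongs to the highest component. The second arises by applying the Maaß raising operator in $z$ to the kernel of weight $m-\frac32$ attached to $t^2\overline\zeta(\partial_{\xi_j}p)e^{-t|\zeta|^2}$. It is therefore orthogonal to $h$. Complex conjugation gives the first claim.

For isotropic $n\in\mathbb C^3$ we have

$$\textstyle\sum_jn_jD_j\big(\zeta\,(n\cdot\xi)^{m-1}e^{-t|\zeta|^2}\big)=2\,\partial_t\big(t\,(n\cdot\xi)^me^{-t|\zeta|^2}\big).$$

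The powers $(n\cdot\xi)^m$ span the harmonic polynomials, so the second claim follows. ∎

**§1.4 Binary theta series.** Let $E\subset\mathbb C$ be imaginary quadratic, and let $U=(E,c\,\mathrm N_{E/\mathbb Q})$ with $c\in\mathbb Q_{>0}$. For $x=(x_1,x_2)\in U^2$ define $T(x)$ by $T(x)[X]=c\,|x_1X_1+x_2X_2|^2$ for real $X$. Given a Schwartz function $\phi$ on $U(\mathbb A_f)^2$, the series

$$\theta_{U,j}(\phi)=\sum_{x\in U^2}\phi(x)\,(x_1X_1+x_2X_2)^j\,e(T(x)\tau)$$

is holomorphic of weight $(j+1,1)$. It is equivariant for the Weil representation of $G(\mathbb A_f)$, which commutes with the action $(t\phi)(x)=\phi(t^{-1}x)$ of $\mathrm O(U)(\mathbb A_f)$.

We call $\phi$ *odd at $q$* if $\mathrm O(U)(\mathbb Q_q)$ acts on it by the determinant. Then all $G(\mathbb A_f)$-translates of $\phi$ vanish on linearly dependent pairs in $U^2$, because such a pair is fixed by a reflection. So $\theta_{U,j}(\phi)$ is a cusp form.

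# 2 The obstruction space

**§2.1 A Bochner formula.** Let $\mathbb V_\sigma$ be the Hermitian bundle on $Y$ of weight $\sigma=(a,b)$. A $(0,1)$-form $\alpha$ with values in $\mathbb V_\sigma$ has components $\alpha_+,\alpha_0,\alpha_-$ of weights $(a,b-2)$, $(a-1,b-1)$, $(a-2,b)$. Some are absent if $a-b<2$. On sections, $\overline\partial$ is identified with $\mathrm L$.

The weight $(a,b-4)$ does not occur among the $(0,2)$-forms. Hence Lemma 1.1 shows that $\chi g$ is a closed $(0,1)$-form with values in weight $(m+w,2-m+w)$, for every lift $g$ and every holomorphic $\chi$ of weight $w$. It decreases rapidly if $\chi$ or $g$ is cuspidal.

**Lemma 2.1.** *For a suitable scaling of the metrics, every compactly supported $\alpha$ satisfies*

$$\|\overline\partial\alpha\|^2+\|\overline\partial{}^*\alpha\|^2=\sum_{\bullet\in\{+,0,-\}}\|\mathrm L\alpha_\bullet\|^2+4(b-3)\|\alpha_+\|^2+2(a+b-4)\|\alpha_0\|^2+4(a-2)\|\alpha_-\|^2 .$$

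*Proof.* Normalize the Casimir element $\mathcal C$ so that it acts on holomorphic functions of weight $(a,b)$ by $C(a,b)=(a-1)^2+(b-2)^2$. By the formula of Okamoto and Ozeki [OO67], the $\overline\partial$-Laplacian on $(0,q)$-forms with values in $\mathbb V_\sigma$ equals $C(\sigma)-\mathcal C$ for every $q$. Apply this to $\alpha$ with $q=1$, and to each component of $\alpha$ with $q=0$. The differences $C(a,b)-C(a,b-2)$, $C(a,b)-C(a-1,b-1)$, and $C(a,b)-C(a-2,b)$ are the stated constants. ∎

Since $Y$ is complete, the identity extends to rapidly decreasing forms and to square integrable harmonic forms.

**§2.2 Removing growth conditions.** We have imposed no growth condition on preimages. The next lemma shows that none is needed.

**Lemma 2.2.** *For a closed, rapidly decreasing $(0,1)$-form $u$ with values in $\mathbb V_\sigma$, the following are equivalent:*

*(1) $u=\overline\partial f$ for a smooth section $f$.*

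*(2) $u=\overline\partial f$ for a section $f$ of moderate growth.*

*(3) $\langle u,\alpha\rangle=0$ for all rapidly decreasing $\alpha$ with $\overline\partial{}^*\alpha=0$.*

*Proof.* Let $\iota:Y\to\overline Y$ be Igusa's compactification. By [Har90, §3], the Dolbeault complexes of moderate growth and of rapid decrease compute the cohomology of the canonical and subcanonical extensions, and Serre duality is given by integration; see also [Su18]. This shows that (2) and (3) are equivalent.

It remains to prove that $\mathrm H^1(\overline Y,\mathbb V_\sigma^{\mathrm{can}})\to\mathrm H^1(Y,\mathbb V_\sigma)$ is injective in the analytic category. The group $\mathrm H^1(\overline Y,\iota_*\mathbb V_\sigma)$ injects into the target by the Leray spectral sequence. So it suffices to show that $\iota_*\mathbb V_\sigma/\mathbb V_\sigma^{\mathrm{can}}$ has no nonzero global section.

Along the open part of a boundary divisor, such a section is a Laurent tail $\sum_{n<0}f_n(\tau_{11},\tau_{12})\,e(n\tau_{22}/N)$. Each $f_n$ is holomorphic and obeys the elliptic transformation law of index $n/N$. For fixed $\tau_{11}$, it is thus a section of an iterated extension of negative line bundles on an elliptic curve, and so it vanishes. Local representatives of our section are then holomorphic outside a set of codimension 2, and hence everywhere. ∎

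**§2.3 A proof of Theorem III.** Applied to $u=\chi g$, the next proposition gives Theorem III and the sufficiency of (i) in Theorem I.

**Proposition 2.3.** *Let $u$ be as in Lemma 2.2. If $b>3$, then $u$ is exact. If $a>b=3$, then $u$ is exact if and only if $u_+$ is orthogonal to all holomorphic cusp forms of weight $(a,1)$.*

*Proof.* If $b>3$, the right hand side in Lemma 2.1 is at least $4(b-3)\|\alpha\|^2$. On a complete manifold this implies that closed square integrable $(0,1)$-forms are exact [AV65]. The solution is smooth by elliptic regularity.

Let $a>b=3$. By Lemma 2.1, the square integrable harmonic $(0,1)$-forms are exactly the square integrable holomorphic forms $\theta$ of weight $(a,1)$. In particular,

$$\overline\partial{}^*\theta=0\quad\text{for every holomorphic cusp form $\theta$ of weight }(a,1). \tag{2.1}$$

Together with Lemma 2.2, this proves necessity.

For sufficiency we must deal with the non-cuspidal $\theta$; compare [Wei86] for the related obstruction to surjectivity of Siegel's $\Phi$-operator. At every one-dimensional cusp we have $\Phi\theta=\theta_0(\tau_{11})X_1^{a-1}$ with an elliptic cusp form $\theta_0$ of weight $a$. Put $r=\det(y)/y_{11}$, and choose a smooth function $\kappa$ with $\kappa(r)=0$ for $r\le1$ and $\kappa(r)=1$ for $r\ge2$. For an elliptic cusp form $h$ of weight $a$ and level $N$, consider the locally finite sum

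$$f_h=\sum_\gamma\big(\kappa(r)\,h(\tau_{11})X_1^{a-3}\big)\big|_{(a,3)}\gamma ,$$

taken over $\Gamma$ modulo its intersection with the Klingen parabolic. We have $\mathrm Lr\doteq r^2X_1^2$. So $\mathrm Lf_h$ is a pseudo-Eisenstein series with cuspidal data, and it decreases rapidly. In weight $(a,1)$, the squared norm of $X_1^{a-1}$ is $y_{11}^ar$. Unfolding gives

$$\langle\mathrm Lf_h,\theta\rangle\doteq\langle h,\theta_0\rangle\int_0^\infty\kappa'(r)\,dr=\langle h,\theta_0\rangle .$$

Suppose that $\langle u,\cdot\,\rangle$ vanishes on cusp forms. On the finite dimensional space of harmonic forms it is then a sum of functionals $\theta\mapsto\langle h,\theta_0\rangle$ over the cusps. After subtracting the corresponding exact forms, $u$ is orthogonal to all square integrable harmonic forms. By Kodaira's decomposition it lies in the $L^2$-closure of $\overline\partial C_c^\infty$, so it satisfies condition (3) of Lemma 2.2. ∎

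# 3 Periods over Humbert surfaces

Throughout this section, $\Psi$ is a rapidly decreasing form of weight $(m,-m)$.

**§3.1 A theta lift in two variables.** Let $\Gamma$ fix $\Psi$ and $\varphi$. For $\mathrm{Im}\,z>0>\mathrm{Im}\,z'$ put

$$I_\varphi(z,z')=\frac{z-z'}{\mathrm{vol}(Y)}\int_Y\sum_{v\in V}\varphi(v)\,\Psi(\tau;v)\,e\big(Q(v^+)z+Q(v^-)z'\big)\,d\mu .$$

This function is holomorphic in both variables. On $z'=\overline z$ it is the integral of $\Psi$ against $\Theta_\varphi$. Consequently, under the diagonal action of $\mathrm{Mp}_2(\mathbb Z)$, it transforms with weight $m+\frac12$ in $z$, with weight $0$ in $z'$, and by the Weil representation in $\varphi$.

**Lemma 3.1.** *We have*

$$\lim_{R\to\infty}I_\varphi(z,-iR)\doteq\sum_{v\in\Gamma\backslash V,\ Q(v)>0}\varphi(v)\,\frac{P_v(\Psi)}{Q(v)}\,e(Q(v)z). \tag{3.1}$$

*If $m\ge3$, then $I_\varphi(z,\cdot\,)$ extends continuously to the real axis.*

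*Proof.* Put $\delta=z-z'$ and unfold each orbit to $\Gamma_v\backslash\mathbb H^{(2)}$. The vector $0$ does not contribute.

Suppose that $n=Q(v)>0$, and use $r=|v^-|^2$ and an angle $\alpha$ as coordinates normal to $\mathbb H_v$. The measure is a constant times $n^{-1}(1+r/n)^{1/2}\,dr\,d\alpha\,d\mu_v$. The exponential equals $e(nz)e(r\delta)$, and $\Psi(\tau;v)\ll(n+r)^{m/2}$. By fact (b), the sum of these terms is holomorphic for $\mathrm{Im}\,\delta>0$. As $R\to\infty$, the measure $\delta\,e(r\delta)\,dr$ concentrates at $r=0$. Dominated convergence gives the right hand side of (3.1).

If $Q(v)\le0$, then $2|v^-|^2\ge\|v\|^2$, where $\|v\|^2=|v^+|^2+|v^-|^2$. For $z'=-iR$ the exponential is thus $O(R^{-A}\|v\|^{-2A})$ for every $A$. For large $A$, the sum of $\|v\|^{m-2A}$ over the nonzero vectors of a lattice has moderate growth in $\tau$. So these terms contribute $O(R^{1-A})$, which proves (3.1).

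The isotropic terms are also holomorphic for $\mathrm{Im}\,\delta>0$. For the last claim it remains to consider $Q(v)=-n<0$. The normal space of $\mathbb H_v$ at $\tau_0$ is $V_{\tau_0}^+$. Parallel transport along normal geodesics makes $\xi=n^{-1/2}v^+\in V^+_{\tau_0}\cong\mathbb R^3$ a normal coordinate, and the measure is a constant times $d\xi\,d\mu_v$. Up to a constant, the orbit of $v$ contributes

$$\varphi(v)\,\delta\,e(-nz')\,n^{m/2}\int_{\Gamma_v\backslash\mathbb H_v}\int_{\mathbb R^3}\sum_i\psi_i(\tau_0,\xi)\,p_i(\xi)\,e(n|\xi|^2\delta)\,d\xi\,d\mu_v .$$

Here the $p_i$ form a basis of the harmonic polynomials of degree $m$. The coordinates $\psi_i$ of $\Psi$ are bounded, and so are their derivatives on $|\xi|\le1$, uniformly in $\tau_0$ and $v$.

On spheres, $p_i$ is orthogonal to polynomials of degree less than $m$. By Taylor's formula, the spherical mean of $\psi_ip_i$ is therefore $O(|\xi|^{2m})$. For fixed $z$ and $\mathrm{Im}\,z'\le0$, the contribution is thus

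$$\ll|\delta|\;n^{-(m+3)/2}\,\mathrm{vol}(\Gamma_v\backslash\mathbb H_v).$$

This is summable for $m\ge3$ by fact (b). ∎

**§3.2 Coclosed forms.** The following is a variant of results in [KM90; FM06]. We view $\Psi$ as a $(0,1)$-form with values in weight $(m,2-m)$.

**Proposition 3.2.** *Suppose that $\overline\partial{}^*\Psi=0$. Then $\Psi$ is orthogonal to all lifts if and only if all its Humbert periods vanish.*

*Proof.* By Lemma 1.1 and Stokes' theorem, $I_\varphi(z,\overline z)$ is holomorphic. So $I_\varphi$ does not depend on $z'$ and is given by (3.1). The same holds for its translates under $\mathrm{Mp}_2(\mathbb Z)$, hence it is a cusp form. If $g$ is the lift attached to $h$ and $\varphi$, then $\langle\Psi,g\rangle\doteq\langle I_\varphi,h\rangle$. Thus $\Psi$ is orthogonal to all lifts if and only if all $I_\varphi$ vanish. By fact (a), we can choose $\varphi$ so that it isolates any one orbit of given norm in (3.1). ∎

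By (2.1), the hypothesis holds for

$$\Psi=\det(y)^{m+1}\,\overline\chi\,\theta, \tag{3.2}$$

where $\chi$ is holomorphic of weight $m+1$ and $\theta$ is a holomorphic cusp form of weight $(2m+1,1)$, with $m\ge2$. Indeed, $\langle\overline\partial f,\Psi\rangle=\langle\overline\partial(\chi f),\theta\rangle=0$ for compactly supported $f$.

**Corollary 3.3.** *In (3.2), suppose that $\chi$ is a denominator. Suppose also that, for some prime $p$, the $G(\mathbb Z_p)$-span of $\Psi$ contains no nonzero $\mathcal N(\mathbb Z_p)$-fixed vector. Then $\langle\theta^v,\chi|_{\mathbb H_v}\rangle=0$ for all $v$ with $Q(v)>0$.*

*Proof.* Given a lift $g$, let $g_0$ be its projection to the $G(\mathbb Z_p)$-types that occur in this span. Then $g_0$ is a lift. Its constant terms along the Siegel parabolic vanish at all cusps, because taking the constant term is $\mathcal N(\mathbb Z_p)$-invariant. By §1.3, $g_0$ is cuspidal. Theorem III gives $\langle\Psi,g\rangle=\langle\theta,\chi g_0\rangle=0$. Now apply Proposition 3.2 and (1.1). ∎

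**§3.3 Rankin-Selberg integrals.** The next result requires no differential equation for $\Psi$. For isotropic $u\in V\setminus\{0\}$ and large $s$, put

$$Z(\Psi;u,s)=\int_{\Gamma_u\backslash\mathbb H^{(2)}}\Psi(\tau;u)\,|u^-|^{-2s}\,d\mu .$$

**Proposition 3.4.** *Let $m\ge3$, and let $p$ be a prime that does not divide the level of $\Psi$. Let $\Omega\subset V(\mathbb Q_p)$ be nonempty, compact, open, and $G(\mathbb Z_p)$-stable. Suppose that $P_v(\Psi)=0$ for all $v\in V\cap\Omega$ with $Q(v)>0$. Then all $Z(\Psi;u,s)$ vanish.*

*Proof.* Let $\varphi=1_\Omega\otimes\varphi^p$ with arbitrary $\varphi^p$. The limit (3.1) is zero for every $z$. If $\gamma$ lies in a congruence subgroup for which $I_\varphi$ is modular, it follows that $I_\varphi(z,\gamma(-iR))\to0$. The points $\gamma\infty$ are dense in $\mathbb R$. By Lemma 3.1, $I_\varphi(z,\cdot\,)$ therefore vanishes on the real axis, and by Schwarz reflection it vanishes identically.

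The inversion in $\mathrm{Mp}_2(\mathbb Z)$ acts on $\varphi$ by the Fourier transform. Hence $I_\varphi=0$ also for all $\varphi=\widehat{1_\Omega}\otimes\varphi^p$. The Mellin transform of the constant term of $I_\varphi(z,\overline z)$ now gives

$$\sum_{u\in\Gamma\backslash V,\ Q(u)=0,\ u\ne0}\varphi(u)\,Z(\Psi;u,s)=0 .$$

The function $\widehat{1_\Omega}$ is $G(\mathbb Z_p)$-invariant, has compact support, and is nonzero near $0$. So there is a least $j\in\mathbb Z$ such that it is nonzero on the vectors $p^ju$ with $u$ primitive isotropic.

Fix a large real $s$, and choose a primitive $u_0$ for which $|Z(\Psi;u_0,s)|$ is maximal. By fact (a), there is a $\Gamma$-invariant indicator function $\varphi^p$, supported on integral vectors, such that for primitive isotropic $u$ we have $\varphi^p(p^ju)=1$ exactly if $u\in\Gamma u_0$. Since $Z(\Psi;ru,s)=r^{m-2s}Z(\Psi;u,s)$ for $r>0$, we obtain

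$$|Z(\Psi;u_0,s)|\le C\sum_{r\ge2}r^{m-2s}\,|Z(\Psi;u_0,s)|$$

with $C$ independent of $s$. For large $s$ this forces $Z(\Psi;u_0,s)=0$. ∎

# 4 Denominators of critical weight

In this section $m\ge3$, and $\chi$ is holomorphic of weight $m+1$ and any level. Given a positive definite rational $T_0$, identify the quadratic space $U=(\mathbb Q^2,T_0)$ with some $(E,c\,\mathrm N_{E/\mathbb Q})$. Then $U^2=\mathrm{Mat}_2(\mathbb Q)$ and $T(x)=T_0[x]$.

**§4.1 Theta series of weight one.** Let $\phi$ be odd at some prime. Let $\Gamma$ fix $\chi$ and $\phi$, and set $\Gamma_1=\Gamma\cap\mathrm{SL}_2(\mathbb Z)$. Define

$$\Psi_\phi=\det(y)^{m+1}\,\overline\chi\;(\pi_{\mathrm R,+}\mathrm R)^m\theta_{U,0}(\phi),\qquad D(\phi)=\frac1{[\mathrm{SL}_2(\mathbb Z):\Gamma_1]}\sum_{\substack{x\in\mathrm{Mat}_2(\mathbb Q)/\Gamma_1\\ \det x=\pm1}}\phi(x)\,\overline{c(\chi;T_0[x])}.$$

The form $\Psi_\phi$ has weight $(m,-m)$ and decreases rapidly.

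**Lemma 4.1.** *If $\Psi_\phi$ satisfies the hypotheses of Proposition 3.4, then $D(\phi)=0$.*

*Proof.* Take $u$ with stabilizer $\mathrm{SL}_2\ltimes\mathcal N$, so that $|u^\pm|^2\doteq\det(y)^{-1}$. At $\tau=iI_2$, evaluation at $u^+$ is the $\mathrm{SO}_2$-invariant functional on $\mathrm{sym}^{2m}$, that is, the mean over the real unit circle. Hence $\Psi_\phi(\tau;u)$ is, up to a constant, $\det(y)^{-m}$ times the mean of $\Psi_\phi(\tau)(\sqrt yX)$ over $|X|=1$.

In weight $(a,b)$ we have $\pi_{\mathrm R,+}\mathrm R=\partial_\tau[X]-\frac{ia}2y^{-1}[X]$, and $\partial_\tau[X]\,y^{-1}[X]=\frac i2y^{-1}[X]^2$. It follows that

$$(\pi_{\mathrm R,+}\mathrm R)^me(T\tau)=y^{-1}[X]^m\,\mathcal P\big(T[X]/y^{-1}[X]\big)\,e(T\tau)$$

for a polynomial $\mathcal P$ of degree exactly $m$. We integrate over $\mathrm{Re}\,\tau$, unfold $\Gamma_1$, and transform each $T$ to the identity. This gives

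$$Z(\Psi_\phi;u,s)\doteq\sum_{T\bmod\Gamma_1}\frac{c(\theta_{U,0}(\phi);T)\,\overline{c(\chi;T)}}{\det(T)^{s-1/2}}\;\int_{y>0}\mathcal P(y_{11})\,e^{-4\pi\,\mathrm{trace}(y)}\det(y)^{s-2}\,dy .$$

The integral equals the one for $\mathcal P=1$ times a polynomial in $s$ of degree exactly $m$, so it is nonzero for large $s$. Hence the Dirichlet series vanishes. Its coefficient at $\det T_0$ is a nonzero multiple of $D(\phi)$. ∎

**§4.2 Exchanging imaginary quadratic fields.** Let $v$ be a standard vector, with real quadratic field $F$ and basis $\omega_1,\omega_2$. Put $M=EF$, and let $E'$ be the third quadratic subfield of $M$. The map $x\mapsto x_1\omega_1+x_2\omega_2$ identifies both $E^2$ and $E'^2$ with $M$. Thus $\phi$ is also a Schwartz function for $U'=(E',c\,\mathrm N_{E'/\mathbb Q})$. The generator of $\mathrm{Gal}(M/F)$ acts as a reflection of both $U$ and $U'$.

Let $x^{(1)},x^{(2)}$ be the images of $x\in M$ under the two embeddings that extend $E\subset\mathbb C$. Put $\nu_+(x)=x^{(1)}\overline{x^{(2)}}$ and $\nu_-=\overline{\nu_+}$. For arbitrary $\phi$, define Hilbert cusp forms of weight $(m+1,m+1)$ and their pairings with $\chi$ by

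$$\eta_\pm(\phi)=\sum_{x\in M}\phi(x)\,\nu_\pm(x)^m\,e\big(c|x^{(1)}|^2\tau_1+c|x^{(2)}|^2\tau_2\big),\qquad\lambda_\pm(\phi)=\langle\eta_\pm(\phi),\chi|_{\mathbb H_v}\rangle .$$

**Lemma 4.2.** *(1) If $\phi$ is odd at some prime for $U$ and $\lambda_+(\phi)=\lambda_-(\phi)=0$, then $P_v(\Psi_\phi)=0$.*

*(2) We have $\eta_\pm(\phi)\doteq\theta_{U',2m}(\phi)^v$, where the two signs correspond to the two embeddings of $E'$ into $\mathbb C$.*

*Proof.* The Weil representation for $U$ restricts on the stabilizer $\mathrm{SL}_2(F)$ of $v$ to the one for $U\otimes F$. So the $v$-component of $(\pi_{\mathrm R,+}\mathrm R)^m\theta_{U,0}(\phi)$ is a theta series over $F$. Its archimedean vector has weight $(m+1,m+1)$ and is fixed by $\mathrm{SO}(U)(\mathbb R)$, which is the diagonal in $\mathrm{SO}_2\times\mathrm{SO}_2$.

At each real place, the $j$-th character of $\mathrm{SO}_2$ corresponds to the module of lowest weight $|j|+1$. Our vector is therefore a sum of vectors with characters $(j,-j)$, where $|j|\le m$. The terms $j=\pm m$ give multiples of $\eta_\pm(\phi)$. The others give images of holomorphic cusp forms under raising operators; for $j=0$, cuspidality follows from oddness. They are orthogonal to $\chi|_{\mathbb H_v}$, and (1.1) proves (1).

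The two embeddings of $M$ that extend a given embedding of $E'$ are $x^{(1)},\overline{x^{(2)}}$, or their conjugates. So (2) follows from the description of $\theta^v$ in fact (c). ∎

**§4.3 Special forms.** We call a holomorphic form of scalar weight *special* if each of its $G(\mathbb A_f)$-translates $f$ satisfies

$$c(tf;T)=c(f;T)\qquad\text{for all rational }T>0\text{ and all }t\in\mathrm{SO}(T)(\mathbb A_f).$$

**Proposition 4.3.** *Every denominator of weight $m+1$ is special.*

*Proof.* Let $\chi$ be such a denominator. We first show that, for every standard $v$ and every $\phi$,

$$\lambda_\pm(t\phi)=\lambda_\pm(\phi)\qquad\text{for all }t\in\mathrm{SO}(U)(\mathbb A_f). \tag{4.1}$$

Let $p$ be a large prime that is split in $E$ and inert in $F$, and hence inert in $E'$. Then $\chi$ is fixed by $G(\mathbb Z_p)$, and the $p$-component of $\phi$ is the indicator function of $\mathcal O=\mathcal O_M\otimes\mathbb Z_p$. Choose $\varpi\in E$ with valuation $1$ at one prime above $p$ and valuation $0$ at the other. Put $t_p=\overline\varpi/\varpi\in\mathrm{SO}(U)(\mathbb Q_p)$.

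By Lemma 4.2 (2) and the substitution $x\mapsto x/\varpi$, we have

$$\eta_\pm(\phi-t_p\phi)\doteq\theta_{U'',2m}(\phi')^v,\qquad U''=\big(E',\,c|\varpi|^{-2}\,\mathrm N_{E'/\mathbb Q}\big),$$

where $\phi'$ has $p$-component $\phi'_p=1_{\varpi\mathcal O}-1_{\overline\varpi\mathcal O}$. The rotations in $\mathrm O(U'')(\mathbb Q_p)$ are units, and they fix $\phi'_p$. Conjugation over $F$ changes its sign. So $\phi'$ is odd at $p$ for $U''$, and $\theta_{U'',2m}(\phi')$ is a cusp form.

The lattices $\mathcal O_{E'}\otimes\mathbb Z_p$ and $p\,\mathcal O_{E'}\otimes\mathbb Z_p$ are dual to each other in $U''(\mathbb Q_p)$. Hence all $G(\mathbb Z_p)$-translates of $\phi'_p$ are functions on $(\mathcal O_{E'}/p)^2$. Being odd, they vanish where $x_1\equiv0$. At all other points $T(x)_{11}\notin\mathbb Z_p$, so that $\mathcal N(\mathbb Z_p)$ acts there by a nontrivial character. Corollary 3.3 applies and gives $\lambda_\pm(\phi-t_p\phi)=0$.

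Since $\nu_\pm$ is trivial on $\mathrm{SO}(U)(\mathbb Q)$, the function $t\mapsto\lambda_\pm(t\phi)$ factors through a finite quotient of $\mathrm{SO}(U)(\mathbb Q)\backslash\mathrm{SO}(U)(\mathbb A_f)$. We apply the preceding argument to finitely many $t\phi$. It shows that this function is invariant under all $t_p$ with $p$ large.

By Hilbert's Theorem 90, the map $\varpi\mapsto\overline\varpi/\varpi$ exhibits the finite quotient as a quotient of a ray class group of $E$. We may assume that the quadratic character of $M/E$ factors through that group. Our primes represent all classes outside the kernel of this character, and these classes generate the group. This proves (4.1).

Now let $N\ge3$ be a level of $\chi$. Choose a prime $q\nmid2N$ that is inert in $E$, with $T_0\in\mathrm{GL}_2(\mathbb Z_q)$. Put $\phi(x)=\pm1$ if $x\in\mathrm{Mat}_2(\widehat{\mathbb Z})$, $x\equiv I_2\pmod N$, and $\det x\equiv\pm1\pmod q$. Put $\phi(x)=0$ otherwise. Then $\phi$ is odd at $q$.

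For $t\in\mathrm{SO}(U)(\mathbb A_f)$, the matrices that contribute to $D(t\phi)$ are the $x\in\mathrm{SL}_2(\mathbb Q)$ with $t^{-1}x\in\mathrm{SL}_2(\widehat{\mathbb Z})$ and $t^{-1}x\equiv I_2\pmod N$. By strong approximation they form one coset of the principal congruence subgroup of level $N$. They all satisfy $x\chi=t\chi$. Hence

$$D(t\phi)=\overline{c(t\chi;T_0)}\big/\#\mathrm{SL}_2(\mathbb Z/N).$$

Apply (4.1) to the $\Gamma^{(2)}$-translates of $\chi$ and $\phi$. By fact (c) and Lemma 4.2 (1), we get $P_v(\Psi_{t\phi-\phi})=0$ whenever $Q(v)$ is positive and not a square. For a large auxiliary prime $\ell$, let $\Omega\subset\Lambda\otimes\mathbb Z_\ell$ be the set on which $Q$ is a non-square unit. Lemma 4.1 then gives $D(t\phi-\phi)=0$, that is, $c(t\chi;T_0)=c(\chi;T_0)$. This finishes the proof, since $T_0$ was arbitrary and translates of denominators are denominators. ∎

**§4.4 The nontrivial character.** The nontrivial character $\epsilon$ of $\Gamma^{(2)}$ is the sign of $G(\mathbb F_2)\cong S_6$. On the translation by $b$ it takes the value $(-1)^{b_{11}+b_{12}+b_{22}}$.

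**Proposition 4.4.** *A nonzero modular form $\chi$ of weight $m+1$ for $\Gamma^{(2)}$ with character $\epsilon$ is not a denominator.*

*Proof.* Choose $T_0$ with $c(\chi;T_0)\ne0$. The binary form $2T_0[X]$ has odd coefficients. So $T_0$ is definite, $2$ is inert in $E$, and we may identify $\mathbb Z_2^2$ with $\mathcal O_E\otimes\mathbb Z_2$. This lattice is dual to $2\mathbb Z_2^2$.

Put $\phi(x)=\mathrm{sgn}(x\bmod2)$ if $x\in\mathrm{Mat}_2(\widehat{\mathbb Z})$ has odd determinant and $x\equiv I_2\pmod3$, and put $\phi(x)=0$ otherwise. Here $\mathrm{sgn}$ is the sign of $\mathrm{GL}_2(\mathbb F_2)\cong S_3$. The group $\mathrm O(U)(\mathbb Q_2)$ maps onto $S_3$, and its reflections map to transpositions. Therefore the 2-component $\phi_2$ spans the space of functions on $\mathrm{Mat}_2(\mathbb F_2)$ that are odd at $2$.

It follows that $G(\mathbb Z_2)$ acts on $\phi_2$ by a character. This character is nontrivial on translations, so it equals $\epsilon$. Consequently $\Psi_\phi$ has odd level, and $D(\phi)\doteq\overline{c(\chi;T_0)}\ne0$.

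Suppose that $\chi$ is a denominator. Let $\Omega\subset\Lambda\otimes\mathbb Z_2$ be defined by $Q\equiv8\pmod{16}$, and consider $v\in V\cap\Omega$ with $Q(v)>0$. We may assume that $v$ is standard, since translation by $\Gamma^{(2)}$ changes $\chi$ and $\phi_2$ only by signs. The order of discriminant $Q(v)$ is maximal at $2$, so $\phi_2$ is a function on $\mathcal O_M/2$.

We have $E'\otimes\mathbb Q_2=\mathbb Q_2(\sqrt{2d})$ for a unit $d$. If $a^2-2db^2=1$ in $\mathbb Z_2$, then $a$ is odd and $b$ is even. Thus all elements of $\mathrm{SO}(U')(\mathbb Q_2)$ are congruent to $1$ modulo $2$, and they fix $\phi_2$. The reflection common to $U$ and $U'$ changes its sign. Hence $\phi$ is odd at $2$ for $U'$ as well, and $\theta=\theta_{U',2m}(\phi)$ is a cusp form.

The group $\mathcal N(\mathbb Z_2)$ cannot act by $\epsilon$ on a nonzero element of the $G(\mathbb Z_2)$-span of $\theta$. Otherwise its Fourier indices would have discriminant field unramified at $2$, whereas that field is $E'$. Corollary 3.3 and Lemma 4.2 therefore give $P_v(\Psi_\phi)=0$. Lemma 4.1 now yields $D(\phi)=0$, a contradiction. ∎

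# 5 The Spezialschar

**§5.1 Special forms of level one.**

**Proposition 5.1.** *A special form of weight $w\ge4$ for $\Gamma^{(2)}$ with trivial character lies in the Spezialschar.*

*Proof.* The special forms of weight $w$ form a $G(\mathbb A_f)$-module $\mathcal S$, which is also stable under $\tau\mapsto r\tau$ for $r\in\mathbb Q_{>0}$. So its part of level 1 is spanned by Hecke eigenforms.

Fix a prime $p$, a nondegenerate symmetric $T_0$ over $\mathbb Q_p$, an element $t\in\mathrm{SO}(T_0)(\mathbb Q_p)$, and $f\in\mathcal S$. For all rational $T$ that are $p$-adically close to $T_0$, there is $t'\in\mathrm{SO}(T)(\mathbb Q_p)$ with $t'f=tf$. Hence $c(tf-f;T)=0$ for these $T$. So $tf-f$ is annihilated by averaging against the character attached to $T_0$ over a large compact subgroup of $\mathcal N(\mathbb Q_p)$. In other words, $\mathrm{SO}(T_0)$ acts trivially on the twisted Jacquet module of $\mathcal S$ at $T_0$, for every nondegenerate $T_0$. This property passes to subquotients and to their conjugates under $\mathrm{GSp}_2(\mathbb Q_p)$.

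An eigenform outside the Spezialschar is either a cusp form, which is then tempered at $p$ by [Wei09, Theorem 3.3], or a Klingen Eisenstein series. Its standard Satake parameters $\beta_1,\beta_2$ have absolute values $1,1$ in the first case, and $1,p^{w-2}$ in the second. None of $\beta_1$, $\beta_2$, $\beta_1\beta_2^{\pm1}$ equals $p^{\pm1}$. So the associated principal series of $\mathrm{GSp}_2(\mathbb Q_p)$ is irreducible [ST93]. Its restriction to $G(\mathbb Q_p)$ is a sum of conjugates of the spherical constituent.

If the eigenform were special, the full principal series would thus have the above property. But it is induced from an infinite dimensional principal series of the Siegel Levi factor, and the open Bruhat cell embeds the latter into the twisted Jacquet module. The group $\mathrm{SO}(T_0)$ does not act trivially on it. ∎

**§5.2 Vanishing of the obstruction.**

**Proposition 5.2.** *Every form $\chi$ of weight $w=m+1\ge4$ in the Spezialschar is a denominator.*

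*Proof.* By Theorem III, we must show that $\langle\chi g,\theta\rangle=0$ for all cuspidal lifts $g$ and all holomorphic cusp forms $\theta$ of weight $(2m+1,1)$. If $\chi$ is the Siegel Eisenstein series, this follows by unfolding: all Fourier indices of $\theta$ are definite, and none of those of $g$ is.

So let $\chi$ be a cuspidal eigenform. By Proposition 3.2, it suffices to show that $\langle\chi|_{\mathbb H_v},\theta^v\rangle=0$ whenever $n=Q(v)>0$. This covers non-cuspidal lifts, too.

We first note a property of $\theta$. Equation (2.1) says that $\pi_{\mathrm R,-}\mathrm R\theta=0$. On the $T$-th Fourier term, the part of this equation that is free of $y^{-1}$ says that the binary form $c(\theta;T)$ is harmonic with respect to $T$. Its mean over $\mathrm{SO}(T)(\mathbb R)$ is therefore zero. View $\theta$ as a function on $G(\mathbb R)$ and unfold its Fourier expansion. For the subgroup $\mathrm{SL}_2$ of the Levi factor we obtain

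$$\int_{(\Gamma\cap\mathrm{SL}_2)\backslash\mathrm{SL}_2(\mathbb R)}\theta(x\gamma)\,dx=0\qquad\text{for all }\gamma\in G(\mathbb R). \tag{5.1}$$

The same holds for all rational conjugates of $\mathrm{SL}_2$.

By [Oda77], $\chi$ is the theta lift, for the space $(V,-Q)$, of an eigenform $h$ of weight $w-\frac12$ in the plus space. On $\mathbb H_v$ the theta kernel splits according to $V=\mathbb Qv\oplus v^\perp$. This gives a see-saw identity

$$\langle\chi|_{\mathbb H_v},\theta^v\rangle=\sum_i\langle h\,\vartheta_i,\,b_i\rangle .$$

Here the $\vartheta_i$ are theta series of weight $\frac12$ for the form $nx^2$. The $b_i$ are theta lifts of $\theta^v$ for $(v^\perp,-Q)$, that is, images under adjoint Doi-Naganuma lifts. They are holomorphic elliptic cusp forms of weight $w$.

The $n$-th Fourier coefficient of any $\mathrm{SL}_2(\mathbb A_f)$-translate of $b_i$ unfolds to a sum over vectors $u\in v^\perp$ with $Q(u)=-n$. Each term has as inner integral a period of $\theta$ over the common stabilizer of $u$ and $v$. These two vectors span a hyperbolic plane, so their stabilizer is a rational conjugate of the group in (5.1). Hence the coefficient vanishes.

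Let $\pi$ be an irreducible constituent of the automorphic representation of $\mathrm{SL}_2$ generated by $b_i$. We have shown that $\pi$ is not globally generic for the additive character $\psi_n$ attached to $n$. Some $\mathrm{GL}_2(\mathbb Q)$-conjugate of $\pi$ is. Each local $L$-packet has only one $\psi_n$-generic member [LL79], and multiplicity one holds for $\mathrm{SL}_2$ [Ram00]. So some local component $\pi_p$ is not $\psi_n$-generic, and $p$ is finite since $n>0$. This $\pi_p$ lies in a nontrivial $L$-packet. It is therefore supercuspidal or a summand of a unitary principal series.

The local component of $h$ at $p$ is an irreducible principal series with unitary inducing character, by [Wal80] and Deligne's bound. Suppose that $h\vartheta_i$ pairs nontrivially with $\pi$. Realize the Weil representation of $nx^2$ on $C_c^\infty(\mathbb Q_p)$. Frobenius reciprocity gives a nonzero functional on $C_c^\infty(\mathbb Q_p)\otimes\pi_p^\vee$ that is invariant under the upper unipotent subgroup. Under $\mathrm{diag}(a,a^{-1})$ it transforms by a character of absolute value $|a|$.

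Since $\pi_p$ is not $\psi_n$-generic, the functional vanishes on $C_c^\infty(\mathbb Q_p^\times)\otimes\pi_p^\vee$. So it factors through evaluation at $0$ and the Jacquet module of $\pi_p^\vee$. There, all characters of the torus have absolute value $|a|^{1/2}\,|a|$. This contradiction shows that every $\langle h\vartheta_i,b_i\rangle$ vanishes. ∎

**§5.3 A proof of Theorem I.** Since $\chi$ is nonconstant, we have $w\ge4$. If $w>m+1$, then $\chi$ is a denominator by Proposition 2.3. If $w=m+1$, Propositions 4.3, 4.4, 5.1, and 5.2 show that $\chi$ is a denominator exactly in case (ii).

Finally, suppose that $w\le m$ and that $\chi$ is a denominator. By Proposition 4.3, $\chi f$ is special for every holomorphic $f$ of weight $m+1-w$ and any level. We construct an $f$ for which this fails.

Let $f_0$ be the $(m+1-w)$-th power of the genus 2 theta series of $\mathbb Z[i]$. Choose $T_1\ne0$ and $T_2>0$, not proportional to each other, with $c(\chi;T_1)\,c(f_0;T_2)\ne0$. Put $T=T_1+T_2$. Only a finite set $\mathcal T$ of half-integral matrices $S$ satisfies $0\le S\le T$.

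For a large prime $p$, let $f$ be the subseries of $f_0$ over the indices $S\equiv T_2\pmod p$. It is a linear combination of translates of $f_0$, and hence modular. We have

$$c(\chi f;T)=c(\chi;T_1)\,c(f_0;T_2)\ne0.$$

An element $t\in\mathrm{SO}(T)(\mathbb Z_p)$ fixes $\chi$ and $f_0$, and $tf$ is the subseries of $f_0$ over $S[t]\equiv T_2\pmod p$. Since $T_2$ is not proportional to $T$, its orbit under $\mathrm{SO}(T)(\mathbb F_p)$ has at least $(p-1)/2$ elements. So we can choose $t$ such that $T_2[t^{-1}]$ is not congruent to any element of $\mathcal T$. Then $c(t(\chi f);T)=0$, and $\chi f$ is not special. This completes the proof of Theorem I. ∎

**§5.4 Poles along the diagonal.** To obtain Corollary II, apply Theorem I to the cusp form $\chi_5^n$. Condition (i) reads $10n\ge k+4$. In the remaining case $10n=k+2$, condition (ii) requires that $n$ be even and that $\chi_{10}^{n/2}$ lie in the Spezialschar. This holds for $n=2$, which corresponds to $k=18$. It fails for even $n\ge4$, because the first Fourier-Jacobi coefficient of $\chi_{10}^{n/2}$ then vanishes. ∎

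# References

[AK79] A. N. Andrianov and V. L. Kalinin. On the analytic properties of standard zeta functions of Siegel modular forms. *Math. USSR Sb.* 35 (1979).

[AV65] A. Andreotti and E. Vesentini. Carleman estimates for the Laplace-Beltrami equation on complex manifolds. *Publ. Math. IHÉS* 25 (1965).

[BF04] J. H. Bruinier and J. Funke. On two geometric theta lifts. *Duke Math. J.* 125 (2004).

[FM06] J. Funke and J. Millson. Cycles with local coefficients for orthogonal groups and vector-valued Siegel modular forms. *Amer. J. Math.* 128 (2006).

[Gee88] G. van der Geer. *Hilbert modular surfaces.* Springer, 1988.

[Har90] M. Harris. Automorphic forms of $\overline\partial$-cohomology type as coherent cohomology classes. *J. Differential Geom.* 32 (1990).

[HPS79] R. Howe and I. Piatetski-Shapiro. A counterexample to the "generalized Ramanujan conjecture" for (quasi-)split groups. *Proc. Sympos. Pure Math.* 33.1 (1979).

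[Kie25] P. Kiefer. Locally and polar harmonic Maass forms for orthogonal groups of signature $(2,n)$. arXiv:2503.15123.

[KM90] S. Kudla and J. Millson. Intersection numbers of cycles on locally symmetric spaces and Fourier coefficients of holomorphic modular forms in several complex variables. *Publ. Math. IHÉS* 71 (1990).

[Lan16] K.-W. Lan. Higher Koecher's principle. *Math. Res. Lett.* 23 (2016).

[LL79] J.-P. Labesse and R. P. Langlands. $L$-indistinguishability for $\mathrm{SL}(2)$. *Canad. J. Math.* 31 (1979).

[LS13] K.-W. Lan and J. Suh. Vanishing theorems for torsion automorphic sheaves on general PEL-type Shimura varieties. *Adv. Math.* 242 (2013).

[Miy04] T. Miyazaki. On Saito-Kurokawa lifting to cohomological Siegel modular forms. *Manuscripta Math.* 114 (2004).

[Oda77] T. Oda. On modular forms associated with indefinite quadratic forms of signature $(2,n-2)$. *Math. Ann.* 231 (1977).

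[OO67] K. Okamoto and H. Ozeki. On square-integrable $\overline\partial$-cohomology spaces attached to hermitian symmetric spaces. *Osaka J. Math.* 4 (1967).

[PS83a] I. Piatetski-Shapiro. On the Saito-Kurokawa lifting. *Invent. Math.* 71 (1983).

[PS83b] I. Piatetski-Shapiro. Special automorphic forms on $\mathrm{PGSp}_4$. In *Arithmetic and geometry I.* Birkhäuser, 1983.

[Ral84] S. Rallis. On the Howe duality conjecture. *Compositio Math.* 51 (1984).

[Ram00] D. Ramakrishnan. Modularity of the Rankin-Selberg $L$-series, and multiplicity one for $\mathrm{SL}(2)$. *Ann. of Math.* 152 (2000).

[Sch05] R. Schmidt. The Saito-Kurokawa lifting and functoriality. *Amer. J. Math.* 127 (2005).

[Sie39] C. L. Siegel. Über die Zetafunktionen indefiniter quadratischer Formen II. *Math. Z.* 44 (1939).

[ST93] P. Sally and M. Tadić. Induced representations and classifications for $\mathrm{GSp}(2,F)$ and $\mathrm{Sp}(2,F)$. *Mém. Soc. Math. France* 52 (1993).

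[Su18] J. Su. Coherent cohomology of Shimura varieties and automorphic forms. arXiv:1810.12056.

[Wal80] J.-L. Waldspurger. Correspondance de Shimura. *J. Math. Pures Appl.* 59 (1980).

[Wei86] R. Weissauer. *Stabile Modulformen und Eisensteinreihen.* Lecture Notes in Math. 1219. Springer, 1986.

[Wei09] R. Weissauer. *Endoscopy for $\mathrm{GSp}(4)$ and the cohomology of Siegel modular threefolds.* Lecture Notes in Math. 1968. Springer, 2009.

[WR15] M. Westerholt-Raum. Harmonic weak Siegel Maaß forms I. arXiv:1510.03342.
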